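# Total colourings with Δ+1 colours under girth conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ have maximum degree $\Delta$. We prove that its fractional total chromatic number is $\Delta+1$ whenever $\Delta\ge4$ and the girth is at least $1000$. This settles a conjecture of Kaiser, King and Král', with a girth bound independent of $\Delta$. For large $\Delta$ we show that girth $5$ suffices, which is best possible. We also show that if $\Delta$ is large and the girth is at least $\Delta^{20}$, then the ordinary total chromatic number is $\Delta+1$.

## 1. Introduction

Graphs are finite and simple unless stated otherwise. A *total independent set* is a set of vertices and edges, no two adjacent or incident. The total chromatic number $\chi''(G)$ is the least number of such sets covering $V(G)\cup E(G)$. Its fractional version $\chi''_f(G)$ is the least $k$ for which some random total independent set contains each vertex and each edge with probability at least $1/k$. Clearly $\Delta+1\le\chi''_f\le\chi''$.

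**Previous results.** Kilakos and Reed [11] proved that $\chi_f''\le\Delta+2$. Equality holds for $K_{\Delta,\Delta}$ (see [8]). Reed conjectured that, for fixed $\Delta$, large girth forces $\chi''_f\le\Delta+1+\varepsilon$.

- Kaiser, King and Král' [9] proved $\chi''_f=\Delta+1$ for $\Delta=3$ and girth at least $15840$, and for even $\Delta\ge4$ and girth at least some $g(\Delta)$. They conjectured the same for odd $\Delta\ge5$.
- Kardoš, Král' and Sereni [10] proved $\chi''_f\le\Delta+1+\varepsilon$ for odd $\Delta\ge5$ and girth at least $g(\Delta,\varepsilon)$. They left the exact conjecture open.

For ordinary total colouring, the Total Colouring Conjecture asserts $\chi''\le\Delta+2$, and Molloy and Reed [13] proved $\chi''\le\Delta+O(1)$. The best bound I know of under a girth assumption alone is $\chi''\le\Delta+3$ for girth at least $8\Delta(\ln\Delta+1.1)$. It follows from Kostochka's list edge colouring theorem [12].

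**New results.**

**Theorem 1.** If $G$ has maximum degree $\Delta\ge4$ and girth at least $1000$, then $\chi''_f(G)=\Delta+1$.

**Theorem 2.** For all sufficiently large $\Delta$, every graph $G$ with maximum degree $\Delta$ and girth at least $5$ has $\chi''_f(G)=\Delta+1$.

**Theorem 3.** For all sufficiently large $\Delta$, every graph $G$ with maximum degree $\Delta$ and girth at least $\Delta^{20}$ has $\chi''(G)=\Delta+1$.

Theorem 1 proves the conjecture of [9]. Together with the subcubic theorem of [9], whose constant we do not improve, it shows that a single girth bound works for all $\Delta\ge3$. The girth in Theorem 2 is optimal because of $K_{\Delta,\Delta}$. Theorem 3 shows that, for large $\Delta$, the results of [9, 10] hold without the fractional relaxation.

Our local analysis of random greedy algorithms follows standard ideas [5, 6]. Breaking long cycles with an independent transversal goes back to Alon [1]. Theorem 3 uses a matching theorem of Delcourt and Postle [3], stated in Section 6.

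## 2. Preliminaries

**Regularity.** As in [9], we may assume that $G$ is $\Delta$-regular. Let $D=\sum_v(\Delta-d(v))$, and take a $D$-regular graph of at least the required girth. Replace each of its vertices by a copy of $G$, and attach the $D$ incident edges so that all degrees become $\Delta$. The result contains $G$ and satisfies the girth condition.

**Switches.** Let $M,N$ be disjoint matchings in a graph of girth at least $5$. A *switch* is a path $axyb$ with $ax,yb\in M$ and $xy\in N$. *Performing* it moves $ax,yb$ from $M$ to $N$, and $xy$ from $N$ to $M$. Each vertex is an end of at most one switch.

Two distinct switches *conflict* if an end of one is adjacent to an end of the other. Distinct switches that meet share an edge of $M$, and hence conflict. So a conflict-free family of switches can be performed simultaneously, and its ends form an independent set. Doing so lowers the $M$-degree and raises the $N$-degree by one at each end, and changes no other degree.

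**Greedy independent sets.** Give the vertices of a graph independent uniform labels in $[0,1]$. A vertex is *selected* if no neighbour with a smaller label is selected. The status of $v$ depends only on the vertices reachable from $v$ by paths with decreasing labels.

If the maximum degree is at most $D$ and $v$ has label $t$, then such a path of length $h$ exists with probability at most
$$(Dt)^h/h!.\tag{1}$$
If there is no such path, the status of $v$ is determined by its labelled ball of radius $h$. In particular, the process is almost surely well defined on countable graphs of bounded degree.

## 3. The dual problem

In Sections 3–5, $G$ is $\Delta$-regular with $\Delta\ge4$, has $m$ edges and has girth at least $5$. We assume that $\chi_f''(G)>\Delta+1$ and seek a contradiction.

A maximal matching together with its uncovered vertices is a total independent set. If a random maximal matching contained each edge with probability $1/(\Delta+1)$, it would also miss each vertex with probability $1/(\Delta+1)$. Hence the constant vector $1/(\Delta+1)$ is not in the convex hull of the maximal matchings.

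By separation, there is $\omega:E(G)\to\mathbb R$ such that $\omega(M)<\omega(E(G))/(\Delta+1)$ for every maximal matching $M$. Scale $\omega$ so that the mean of $|\omega|$ is $1$, and let $\mu$ be the mean of $\omega$. Then
$$X:=\Delta(\Delta+1)\Big(\max_{M\text{ maximal}}\frac{\omega(M)}m-\frac\mu\Delta\Big)<-\mu.\tag{2}$$

A *3-path* is a path with three edges. There are $(\Delta-1)^2m$ of them. For a 3-path $P=(e_1,e_2,e_3)$, put
$$\gamma(P)=\omega(e_2)-\omega(e_1)-\omega(e_3).$$
Let $\Gamma$ be the mean of $\gamma^+=\max(\gamma,0)$ over all 3-paths. Thus $0\le\Gamma\le3$.

**Lemma 4.** $2\Gamma+\mu\ge1/5$.

*Proof.* Let $(e_1,e_2,e_3)$ be a uniformly random directed 3-path. Since $\mathbb E\gamma=-\mu$, we have $\mathbb E|\gamma|=2\Gamma+\mu$.

Choose a third edge $e_1'$ uniformly at the common vertex of $e_1$ and $e_2$. Then $(e_1',e_2,e_3)$ is also uniform, so $\mathbb E|\omega(e_1)-\omega(e_1')|\le2\mathbb E|\gamma|$. Each of $(e_1,e_1')$, $(e_1,e_2)$ and $(e_3,e_2)$ is a uniform ordered pair of adjacent edges. The identity
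$$-\omega(e_2)=\gamma+\big(\omega(e_1)-\omega(e_2)\big)+\big(\omega(e_3)-\omega(e_2)\big)$$
therefore gives $1\le5\mathbb E|\gamma|$. ∎

Put $\varepsilon=3/\Delta^2$ when proving Theorem 2. When proving Theorem 1, where the girth is at least $1000$, put $\varepsilon=\Delta^{-240}$.

**Lemma 5.** Suppose that $0\le x_e\le4/(3\Delta)$ for all edges $e$, and $\sum_{e\ni v}x_e\le1$ for all vertices $v$. Then some random matching contains each edge $e$ with probability $(1-\varepsilon)x_e$.

*Proof.* By Edmonds' matching polytope theorem [4], it suffices to show that $(1-\varepsilon)x(E(S))\le(|S|-1)/2$ for every vertex set $S$ of odd size.

Suppose that $x(E(S))>(|S|-1)/2$. Then $|E(S)|>\frac{3\Delta}8(|S|-1)$. So $G[S]$ contains a cycle, $|S|$ is at least the girth, and $G[S]$ has average degree $d>\frac{3\Delta}4(1-1/|S|)$.

By [2], a graph of average degree $d\ge2$ and girth at least $2r+1$ has at least $1+d\sum_{i=0}^{r-1}(d-1)^i$ vertices. For girth at least $5$, this gives $|S|\ge(0.6\Delta)^2$. For girth at least $1000$, we have $d-1\ge0.749\Delta-1\ge\Delta^{0.49}$, so $|S|\ge(d-1)^{499}\ge\Delta^{240}$.

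In both cases $|S|\ge1/\varepsilon$. Hence $(1-\varepsilon)x(E(S))\le(1-\varepsilon)|S|/2\le(|S|-1)/2$. ∎

**Lemma 6.** Let $T$ be a random independent set with $\Pr(v\in T)\le\lambda/\Delta$ for every $v$. For each 3-path $P$, let $t_P\ge0$ be a function of $T$ that vanishes unless both ends of $P$ are in $T$. Suppose that, for all $e$ and $P$,
$$\sum_{P'\ni e}t_{P'}\le\frac1{3\Delta}\quad\text{always},\qquad \mathbb Et_P\ge\frac{\kappa}{\Delta(\Delta+1)(\Delta-1)^2}.$$
Then
$$X\ge\kappa\Gamma-\Delta(\Delta+1)\,\varepsilon\Big(\Gamma+\frac{2\lambda+4}{\Delta-1}\Big).$$

*Proof.* Start with the constant vector $1/\Delta$. For each $P$ with $\gamma(P)>0$, add $t_P$ on its middle edge and subtract $t_P$ on its other two edges. The resulting vector $x$ satisfies the hypotheses of Lemma 5, and its sum at each vertex outside $T$ is $1$.

Given $T$, sample a matching by Lemma 5. Its overall expected weight is at least
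$$m\Big(\frac\mu\Delta+\frac{\kappa\Gamma}{\Delta(\Delta+1)}-\frac{4\varepsilon}{3\Delta}\Big).\tag{3}$$
Extend it to a maximal matching, and let $r_e$ be the probability that $e$ is added in this extension. Given $T$, each vertex outside $T$ is uncovered with probability $\varepsilon$, and each edge has an end outside $T$. Therefore
$$r_e\le\varepsilon,\qquad \sum_{e\ni v}r_e\le\varepsilon+\Pr(v\in T)\Delta\varepsilon\le(1+\lambda)\varepsilon.$$

Each edge is the first edge of $2(\Delta-1)^2$ directed 3-paths. For each of them, $-\omega(e_1)\le\gamma^+(P)+|\omega(e_2)|+|\omega(e_3)|$. So the expected loss of weight in the extension is at most
$$\frac1{2(\Delta-1)^2}\sum_{P\text{ directed}}r_{e_1}\big(\gamma^+(P)+|\omega(e_2)|+|\omega(e_3)|\big).$$
For fixed $e_2$, the sum of $r_{e_1}$ over these paths is at most $2(\Delta-1)(1+\lambda)\varepsilon$. The same holds for fixed $e_3$. The loss is therefore at most $\varepsilon m\big(\Gamma+2(1+\lambda)/(\Delta-1)\big)$. Subtracting this from (3) proves the lemma. ∎

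## 4. Girth five: proof of Theorem 2

Let $K=42$ and $\lambda=e^K-1$. Run the greedy algorithm on $G$, and let $T$ consist of the selected vertices with label at most $\lambda/\Delta$. Asymptotic statements in this section are as $\Delta\to\infty$, uniformly in $G$.

**Lemma 7.** If $j\le4$ and $v_1,\dots,v_j$ are distinct and pairwise nonadjacent, then
$$\Pr(v_1,\dots,v_j\in T)=(1+o(1))(K/\Delta)^j.$$

*Proof.* Multiply all labels by $\Delta$, and call a vertex *marked* if its label is at most $\lambda$. Condition on labels $t_1,\dots,t_j\le\lambda$ for the $v_i$. Explore the marked subgraph from these roots to a fixed depth $h$.

Suppose that $n$ marked vertices have been found and we explore from one of them. As $G$ has no 4-cycle, only $O(n)$ of its neighbours are already found or adjacent to another found vertex. With probability $1-O(n/\Delta)$, these neighbours yield no new marked vertex. Its other $\Delta-O(n)$ neighbours are unexamined, pairwise nonadjacent, and marked independently with probability $\lambda/\Delta$.

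Thus the explored labelled graph converges in total variation to $j$ independent Poisson$(\lambda)$ Galton–Watson trees, truncated at depth $h$, whose nonroot labels are uniform in $[0,\lambda]$.

In such a tree, a decreasing path of length $h$ from the root has probability at most $\lambda^h/h!$. Letting $h\to\infty$, we see that the conditional probability that all $v_i$ lie in $T$ tends to $\prod_i f(t_i)$. Here $f(t)$ is the probability that a root with label $t$ is selected in the untruncated tree.

The selected children with smaller labels are Poisson in number, so $f(t)=\exp(-\int_0^tf)$. Hence $f(t)=1/(1+t)$ and $\int_0^\lambda f=K$. Integrating over the $t_i$ proves the lemma. ∎

Call a 3-path a *$T$-path* if both its ends are in $T$. For a $T$-path $P$, let $L(P)$ be the number of $T$-paths sharing an edge with $P$, including $P$ itself, and put $t_P=1/(3\Delta L(P))$. Put $t_P=0$ for other paths. Then $\sum_{P\ni e}t_P\le1/(3\Delta)$ for every $e$.

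Fix $P=axyb$. Its ends are nonadjacent. Condition on $a,b\in T$, and note that inner vertices of $T$-paths are never in $T$.

A $T$-path containing $ax$ has the form $axy'b'$. By Lemma 7, the expected number of these is at most $(1+o(1))K\Delta$. The same holds for $yb$. A $T$-path containing $xy$ has the form $a'xyb'$, and the expected number of these is $O(1)$. Jensen's inequality now gives, without the conditioning,
$$\mathbb Et_P\ge(1-o(1))\frac{(K/\Delta)^2}{3\Delta\cdot2K\Delta}=\frac{7-o(1)}{\Delta^4}.$$

For large $\Delta$, Lemma 6 therefore applies with $\kappa=6$. Since $\Delta(\Delta+1)\varepsilon\le4$, Lemmas 6 and 4 give
$$X\ge2\Gamma-o(1)\ge-\mu+\tfrac15-o(1).$$
This contradicts (2). ∎

## 5. All degrees at least four: proof of Theorem 1

### 5.1. Switches in the infinite tree

Let $M,N$ be disjoint perfect matchings of the infinite $\Delta$-regular tree, and let $\mathcal C$ be the conflict graph of their switches.

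Along each two-way infinite path of $M\cup N$, number the switches consecutively by integers. Switch $j$ conflicts with switches $j\pm1$ and $j\pm2$. Call this part of $\mathcal C$ a *line*. Each switch has $b=2\Delta-4$ further neighbours, joined to it by bridges of $\mathcal C$. This determines $\mathcal C$ up to isomorphism, and all pairs consisting of a vertex and an incident bridge are equivalent under automorphisms.

Run the greedy algorithm on $\mathcal C$. Let $\rho(t)$ be the probability that a given vertex is selected with label at most $t$.

**Lemma 8.** $\rho(4/\Delta)\ge1.02/(\Delta+1)$.

*Proof.* Define $q(t)$ in the same way as $\rho(t)$, after deleting one bridge at the given vertex.

Call a vertex $v$ of a line *active* if no bridge neighbour with a smaller label is selected. This depends only on the label of $v$ and the labels beyond its bridges. These data are independent for different vertices of the line. A vertex with label $t$ is active with probability $(1-q(t))^b$. The selected vertices of the line are obtained by running the greedy algorithm on its active vertices.

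Run the algorithm on just the active vertices of the half-line $1,2,3,\dots$. Let $\psi(t)$ be the probability that neither $1$ nor $2$ is selected with label at most $t$.

Now cut a line into two half-lines. Edges between the halves involve only the first two vertices of each half. The joint process therefore agrees with the two separate processes until one of these four vertices is selected. So $\psi(t)^2$ is the probability that none of four consecutive vertices is selected with label at most $t$. The union bound gives
$$\psi^2\ge1-4\rho.$$

The same argument applies to the two half-lines left by deleting a vertex with label $t$. It gives
$$\rho'=\psi^2(1-q)^b,\qquad q'=\psi^2(1-q)^{b-1}.$$
Hence $\rho'=(1-q)q'$, so $1-2\rho=(1-q)^2$, and
$$\rho'\ge(1-4\rho)(1-2\rho)^{\Delta-2}.$$
With $r=1.02/(\Delta+1)$, it remains to check that
$$I:=\int_0^r\frac{dy}{(1-4y)(1-2y)^{\Delta-2}}\le\frac4\Delta.$$

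For $\Delta=4$, we have $I=\ln\frac{1-2r}{1-4r}-\frac r{1-2r}<0.83$.

For $\Delta\ge5$, we have $r\le0.17$, so $1-4y\ge(1-2y)^3$ on $[0,r]$. Thus $I\le((1-2r)^{-\Delta}-1)/(2\Delta)$. The inequality $-\ln(1-z)\le z/\sqrt{1-z}$ gives
$$-\Delta\ln(1-2r)\le\frac{2.04\Delta}{\sqrt{(\Delta+1)(\Delta-1.04)}}\le\frac{2.04}{\sqrt{0.95}}<\ln9.$$
So $I\le4/\Delta$. ∎

### 5.2. Transfer to $G$

Now let $G$ have girth at least $1000$, so that $\varepsilon=\Delta^{-240}$. Put $p=1.01/(\Delta+1)$.

**Lemma 9.** Some random maximal matching of $G$ contains each edge with probability within $\Delta^{-90}$ of $(1-p)/\Delta$.

*Proof.* By Lemma 5, choose a matching $M$ containing each edge with probability $(1-\varepsilon)/\Delta$. Given $M$, consider the edges outside $M$ whose ends are both covered by $M$. By Lemma 5 again, choose a matching $N$ among these edges that contains each of them with probability $(1-\varepsilon)/(\Delta-1)$.

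For every edge $e$, both $\Pr(e\in M)$ and $\Pr(e\in N)$ are within $\varepsilon$ of $1/\Delta$. So each vertex is missed by $M$ or $N$ with probability at most $(\Delta+1)\varepsilon$. Call $e$ *clean* if no such vertex lies within distance $140$ of it. Then $e$ fails to be clean with probability at most $2\Delta^{140}(\Delta+1)\varepsilon\le\Delta^{-95}$.

Fix $M$ and $N$. Call a switch *good* if its rooted ball of radius $30$ in the conflict graph is isomorphic to that of $\mathcal C$. Every switch containing a clean edge $e$ is good. Indeed, the ball of radius $140$ about $e$ in $G$ is a tree, and each step in the conflict graph moves distance at most $4$ in $G$.

Run the greedy algorithm on the conflict graph, using only labels at most $4/\Delta$. By (1) and Lemma 8, each good switch is selected with probability at least
$$\frac{1.02}{\Delta+1}-\frac4\Delta\cdot\frac{8^{30}}{30!}\ge p,$$
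since $8^{30}/30!<10^{-5}$. Randomly discard selected switches so that each good switch remains with probability exactly $p$. Perform the remaining switches, and extend the new $M$ to a maximal matching.

The extension adds no clean edge, because the ends of the performed switches are independent. A clean edge of $M$ lies in two switches, and a clean edge of $N$ lies in one. So, given $M$ and $N$, a clean edge $e$ belongs to the final matching with probability
$$(1-2p)\mathbf 1_{e\in M}+p\,\mathbf 1_{e\in N}.$$
Taking expectations proves the lemma. ∎

*Proof of Theorem 1.* Lemma 9 gives $X\ge-1.01\mu-\Delta^{-80}$. By (2),
$$-\mu<100\Delta^{-80}.\tag{4}$$

Next, mark each vertex independently with probability $1/(4\Delta)$. Let $T$ consist of the marked vertices with no marked neighbour. Both ends of a given 3-path lie in $T$ with probability at least $1/(32\Delta^2)$. Put $t_P=1/(9\Delta^3)$ in that event, and $t_P=0$ otherwise.

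Each edge lies in $3(\Delta-1)^2$ 3-paths, so Lemma 6 applies with $\lambda=1/4$ and $\kappa=1/(500\Delta)$. Together with (2), it gives
$$\frac\Gamma{500\Delta}+\mu<\Delta^{-200}.\tag{5}$$
By (4) and (5), $\mu<\Delta^{-200}$ and $\Gamma<50500\,\Delta^{-79}$. This contradicts Lemma 4. ∎

## 6. Ordinary total colouring: proof of Theorem 3

In this section, $\Delta$ is sufficiently large and $G$ is $\Delta$-regular with girth at least $\Delta^{20}$. Distances are measured in $G$. The distance between two edges is the least distance between their ends.

We use the Lovász Local Lemma, Hoeffding's inequality, the edge colouring theorems of König and Vizing, Petersen's 2-factor theorem, and the following results.

**Haxell's theorem** [7]. In a graph of maximum degree at most $d$, where $d\ge1$, any family of disjoint vertex sets of size at least $2d$ has an independent transversal.

**Mendelsohn–Dulmage theorem.** In a bipartite graph with sides $A,B$, suppose one matching covers $A'\subseteq A$ and another covers $B'\subseteq B$. Then their union contains a matching covering $A'\cup B'$.

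**Delcourt–Postle theorem** (a special case of [3, Theorem 1.16]). Fix $C,\delta>0$, and let $D$ be sufficiently large. Let a bipartite graph have all degrees at least $(1+\delta)D$ on its first side and at most $D$ on its second side. Declare some pairs of disjoint edges to be in conflict, so that:

- each edge conflicts with at most $CD$ edges;
- each edge conflicts with at most $C$ edges at any given vertex;
- for any two distinct edges, at most $C$ edges conflict with both.

Then some conflict-free matching covers the first side.

The proof has three parts. We first find an almost regular bipartite subgraph. Switches inside it provide colours for most vertices. Repeated splitting along trails then provides colours for the remaining vertices.

### 6.1. An almost regular bipartite subgraph

**Lemma 10.** For every integer $k\in[\Delta/5,\Delta/4]$, there is a bipartite spanning subgraph $H$ of $G$ with all degrees in $\{k-1,k\}$, whose vertices of degree $k-1$ are pairwise at distance at least $100$.

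*Proof.* Partition $V(G)$ uniformly at random into two sides. Let $G'$ consist of the crossing edges, and write $d(v)$ for the degree in $G'$. For $Y\sim\mathrm{Bin}(\Delta-1,1/2)$, put
$$\theta=\Big(\mathbb E\frac1{1+Y}\Big)^{-1}=\frac{\Delta}{2(1-2^{-\Delta})}.$$
Let $t=1000$. Give each directed path $v_0\dots v_t$ of $G'$ the *mass*
$$\Big(1-\frac\theta{d(v_0)}\Big)\prod_{j=1}^{t-1}\frac1{d(v_j)-1}.$$
Let $S_z$ be the total mass of the paths ending at $z$. We claim that the partition can be chosen so that
$$|d(z)-\Delta/2|\le\Delta^{2/3}\quad\text{and}\quad|S_z|\le\Delta^{-t/3}\qquad\text{for all }z.\tag{6}$$

The first inequality fails with probability $e^{-\Omega(\Delta^{1/3})}$. For the second, consider the event that it fails while $d(v)\ge\Delta/3$ for all $v$ within distance $t-1$ of $z$.

Condition on the sides of all vertices within distance $t$ of $z$. This determines the degrees just mentioned and the paths ending at $z$. By the girth assumption, the degrees of the initial vertices of these paths are independent copies of $1+Y$. Thus $S_z$ is a sum of at most $\Delta^t$ independent variables of mean zero, each of absolute value at most $\Delta(4/\Delta)^{t-1}$. By Hoeffding's inequality, the event has probability $e^{-\Omega(\Delta^{t/3-4})}$.

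Each of these bad events is mutually independent of all but $\Delta^{O(1)}$ others. The Local Lemma gives (6).

Give each edge of $G'$ weight $1$. For each directed path of length $t$ and each $j$, add $(-1)^j$ times its mass to its $j$th edge. The paths starting at $z$ have total mass $d(z)-\theta$, so the weighted degree of $z$ becomes $\theta+S_z$.

The paths having a given directed edge in a given position have total absolute mass at most $\max_v|1-\theta/d(v)|=o(1)$. Hence all edge weights are $1+o(1)$. Multiply them by $k/(\theta+\Delta^{-t/3})$. The edge weights now lie in $[1/3,2/3]$, and the weighted degrees lie in $[k-2\Delta^{-t/3},k]$.

For each $v$, let $\Sigma(v)$ be the set of ends of paths of length $100$ from $v$ in $G'$. It has at least $(\Delta/4)^{100}\ge4\Delta^{99}$ elements. Take a maximal disjoint family of these sets. By Haxell's theorem, it has a transversal $W'$ whose vertices are pairwise at distance at least $100$. By maximality, each vertex has a walk of length $300$ in $G'$ to $W'$.

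For every $v\notin W'$, let $\delta_v$ be the amount by which its weighted degree falls short of $k$. Alternately add and subtract $\delta_v$ along one such walk from $v$. This raises the degree of $v$ to $k$, lowers the degree of one vertex of $W'$, and changes no other degree. The total change at any edge or vertex is $O(\Delta^{300-t/3})=o(1)$.

We obtain weights in $[0,1]$ with degree $k$ outside $W'$ and degree in $[k-1,k]$ on $W'$. The incidence matrix of a bipartite graph is totally unimodular, so these constraints have an integral solution. This solution is $H$. ∎

### 6.2. Splitting blocks

Fix a vertex set $V$. A *$D$-block* is a graph on $V$ with all degrees in $\{D-1,D\}$. We call $D$ its *parameter*, and its vertices of degree $D-1$ *deficient*.

**Lemma 11.** There is an absolute constant $C_0$ such that, for every $d\ge1$, some integer $h\ge1$ with $2^h\le C_0d$ has the following property.

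Let $F$ be a graph on $V$ of maximum degree at most $d$. Let $R$ be a $D$-block with $D\ge3$ and $D\equiv3\pmod{2^h}$, and let $J_1,\dots,J_{2^h-1}$ be 3-blocks. Suppose that:

- these blocks are edge-disjoint and have disjoint deficient sets;
- every component of each $J_i$ contains a deficient vertex of $J_i$;
- all deficient vertices of the $J_i$ are isolated in $F$.

Then their union can be partitioned into blocks with the same sum of parameters, whose deficient sets are independent in $F$ and consist of originally deficient vertices.

*Proof.* We first describe one splitting step. Take a $D'$-block $R'$ with $D'$ odd, and an unused $J_i$. Their union is a $(D'+3)$-block, whose odd-degree vertices are exactly its deficient vertices.

Let $Y$ be a matching of $F$ on these vertices, possibly empty. For each $uv\in Y$, add a new vertex adjacent to $u$ and $v$. Each component still contains an odd-degree vertex, namely a deficient vertex of $J_i$. So the edges decompose into open trails, with each odd-degree vertex an end of exactly one trail and with no other ends.

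Colour each trail alternately red and blue, and delete the new vertices. The two colour classes are $\frac{D'+3}2$-blocks. Their deficient sets partition that of $R'\cup J_i$ and separate the ends of every edge of $Y$.

Starting with $R$, we apply this step to every current block in each of $h$ rounds. This uses $2^h-1$ of the $J_i$. After $j$ rounds the parameter is $3+(D-3)/2^j$, which is odd for $j<h$. It remains to specify $h$ and the choices made.

Suppose that $F$ has maximum degree at most $a$ on the deficient set of a block. Take $Y=\emptyset$, and choose between the two colourings of each trail by independent fair coins. Each coin decides the destinations of two deficient vertices.

For a deficient vertex, the probability that more than $a/2+a^{2/3}$ of its deficient $F$-neighbours have the same destination is at most $2e^{-a^{1/3}}$. Each such event shares coins with at most $2a^2$ others. So, if $a$ is at least a sufficiently large absolute integer $a^*$, the Local Lemma reduces the degree bound to $a/2+a^{2/3}\le3a/4$ in both new blocks.

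Put $a_0=d$ and $a_{j+1}=a_j/2+a_j^{2/3}$. Use these random rounds until the first index $h'$ with $a_{h'}<a^*$. Since the $a_j$ decrease geometrically,
$$2^{h'}\le2^{h'}a_{h'}=d\prod_{j<h'}\big(1+2a_j^{-1/3}\big)=O(d).$$
By Vizing's theorem, the edges of $F$ within each deficient set now split into $a^*$ matchings. Perform $a^*$ further rounds, taking for $Y$ the surviving edges of each of these matchings in turn. All deficient sets become independent in $F$. Thus $h=h'+a^*$ works. ∎

### 6.3. The colouring

Let $\eta=1/(200C_0)$. Take $h$ from Lemma 11 with $d=2\eta\Delta$, so that $2^h\le\Delta/100$. Put $s=\lfloor\Delta/100\rfloor$, and choose $k\in[\Delta/5,\Delta/4]$ with $\Delta-k$ even.

Let $H$ be given by Lemma 10, with sides $A,B$. Let $W$ be its set of vertices of degree $k-1$. By König's theorem, $H$ splits into $k$ matchings. Each vertex of $W$ is missed by exactly one of them, and no other vertex is missed.

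Take disjoint index sets $I_0,I_1,I_A,I_B$ of sizes $2$, $2^h-1$, $s$, $s$. Assign two of the matchings, $M_i$ and $N_i$, to each index $i$. To each $i\in I_1$ assign two more, and call their union $Q_i$. No matching is assigned twice, and more than $2^h$ matchings remain unassigned.

An *$i$-switch* is a switch for $(M_i,N_i)$. A vertex $v$ is an end of an $i$-switch unless $M_i$ or $N_i$ misses a vertex within distance $2$ of $v$.

**Step 1: the edges outside $H$.** For each $w\in W$, choose an incident edge $e_w\notin E(H)$. Deleting these edges and $E(H)$ from $G$ leaves maximum degree at most $\Delta-k$. By Petersen's theorem, applied to a regular supergraph, the remaining graph splits into $(\Delta-k)/2$ subgraphs of maximum degree at most $2$.

Consider the odd cycles of these subgraphs together with all cycles of the $Q_i$. They are pairwise edge-disjoint.

Every path of length $100$ contains an edge at distance more than $20$ from $W$. Otherwise all its vertices would be within distance $21$ of a single vertex of $W$, contrary to the girth assumption. So each of our cycles has at least $\lfloor\Delta^{20}/100\rfloor$ such edges. Each edge is within distance $15$ of only $O(\Delta^{16})$ edges. By Haxell's theorem, we can choose one such edge from each cycle so that the chosen edges are pairwise at distance at least $16$.

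Call the chosen edges and the edges $e_w$ *sites*. All sites are pairwise at distance at least $16$. Let $E_0$ be the set of sites outside $H$, and put $Z_0=V(E_0)\setminus W$.

Colour $E(G)\setminus(E(H)\cup E_0)$ properly with $\Delta-k$ colours, using two colours on each of the subgraphs above. Each vertex of $Z_0$ misses exactly one of these colours; give it that colour. Two adjacent vertices of $Z_0$ are the ends of an edge removed from an odd cycle. They are thus the ends of a two-coloured path of even length, and receive different colours.

In $H\cup E_0$, the vertices of $Z_0$ have degree $k+1$ and all others have degree $k$. It therefore suffices to prove the following, using new colours.

> $(*)$ The graph $H\cup E_0$ has a proper $(k+1)$-edge-colouring in which the vertices missed by any one colour are independent in $G$.

Indeed, each vertex outside $Z_0$ can then take its missing colour.

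**Step 2: switches at the sites.** Let $uv\in E_0$. At most one vertex of $W$ is within distance $3$ of $uv$. Choose $i\in I_0$ such that neither $M_i$ nor $N_i$ misses such a vertex. The $i$-switches with ends $u$ and $v$ exist. They are vertex-disjoint, because $uv\notin E(H)$ and the girth is large. Perform both, and add $uv$ to $M_i$.

For each site on a cycle of $Q_i$, choose one end of the site and perform the $i$-switch ending there. This switch exists because the site is far from $W$.

All the switches just performed are vertex-disjoint. Let $Z$ be the set of their ends, and put $Z_1=Z\setminus Z_0$. Each site contributes at most four vertices to $Z$, all within distance $3$ of it. We have $W\subseteq Z_1$. The only edges of $G$ inside $Z$ are those of $E_0$, so $Z_1$ is independent.

**Step 3: switches at most other vertices.** For $i\in I_A\cup I_B$, call an $i$-switch *admissible* if neither end lies in $Z$ or is adjacent to a vertex missed by $M_i$.

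Fix $v\notin Z$ and one of the two sets $I_A,I_B$. The other ends of the corresponding switches at $v$ are at distance $3$ from $v$, and pairwise at distance $6$. At most one site is within distance $7$ of $v$. Hence at most four of these ends lie in the closed neighbourhood $N_G[Z]$. Also, at most one vertex of $W$ is within distance $4$ of $v$, and the matching that misses it excludes at most one index. So $v$ is an end of between $s-5$ and $s$ admissible switches with index in the chosen set.

Include each vertex outside $N_G[Z]$ in a set $U$, independently with probability $\eta$. By Hoeffding's inequality and the Local Lemma, we may choose $U$ so that:

- every vertex has at most $2\eta\Delta$ neighbours in $U$;
- for each of $I_A$ and $I_B$, every $v\notin Z$ is joined to $U$ by at least $\eta s/2$ admissible switches with index in that set.

Form a bipartite graph with sides $A\setminus(Z\cup U)$ and $B\setminus Z$. Its edges are the admissible switches between these sets with index in $I_A$. This graph is simple by the girth assumption. Its degrees are at least $s-5$ on the first side and at most $(1-\eta/2)s$ on the second.

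Declare two of its edges to conflict if they are conflicting switches with the same index. Each edge conflicts with at most $2\Delta$ others, and with at most one at any given vertex.

To bound common conflicts, take two distinct $i$-switches and an end of each, say $a$ and $a'$. Then $a\ne a'$. At most one $i$-switch has an end adjacent to both $a$ and $a'$. Any other $i$-switch with ends adjacent to $a$ and $a'$ gives a walk $a\,c\,x\,y\,c'\,a'$. Either $x=a$, or $y=a'$, or this walk is the unique path of length $5$ from $a$ to $a'$. Each alternative determines the switch. There are four choices of $(a,a')$, so two edges have at most $16$ common conflicts.

The Delcourt–Postle theorem now gives a conflict-free matching of switches covering $A\setminus(Z\cup U)$. Symmetrically, using $I_B$, we obtain one covering $B\setminus(Z\cup U)$. By the Mendelsohn–Dulmage theorem, their union contains a family of switches whose ends are distinct and cover $V(G)\setminus(Z\cup U)$. Perform this family.

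Counting Steps 2 and 3 together, every vertex outside $U$ is an end of exactly one performed switch. Every vertex of $U$ is an end of at most one.

**Step 4: completing the colouring.** Write $M_i'$ and $N_i'$ for the edge sets after all these changes. Every $M_i'$ is a matching.

For $i\notin I_1$, use $M_i'$ as a colour class. If $i\in I_0$, it misses only vertices of $Z_1$. If $i\in I_A\cup I_B$, it misses only the ends of performed $i$-switches and the vertices of $W$ missed by $M_i$. These form an independent set, since the switches are admissible and conflict-free.

For $i\in I_1$, put $J_i=M_i'\cup Q_i$. This is a 3-block whose deficient vertices lie in $Z_1$. Each component of $Q_i$ is either a path with ends in $W$ or a cycle containing an end of a performed $i$-switch. Hence every component of $J_i$ contains a deficient vertex.

Set aside fewer than $2^h$ of the unassigned matchings, and use each as a colour class. They miss only vertices of $W$. Let $R$ be the union of the other unassigned matchings and all the sets $N_i'$. Let $D-1$ be the number of sets in this union. We choose the number set aside so that $D\equiv3\pmod{2^h}$.

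Before switching, this union had degree $D-1$ outside $W$, and degree $D-1$ or $D-2$ on $W$. Each performed switch raised the degree at its ends by one. Since $U\cap W=\emptyset$, the graph $R$ is a $D$-block whose deficient vertices lie in $U\cup W$.

The deficient sets of $R$ and the $J_i$ are pairwise disjoint. Indeed, each vertex of $W$ was missed by only one original matching, and the ends of the performed switches with index in $I_1$ are distinct and lie outside $U\cup W$.

Let $F$ be the graph on $V(G)$ whose edges are those of $G[U\cup Z_1]$. It has maximum degree at most $2\eta\Delta$, and all vertices of $Z_1$ are isolated in it. By Lemma 11, the union of $R$ and the $J_i$ splits into blocks whose deficient sets are independent in $G$.

These blocks are subgraphs of the bipartite graph $H$. By König's theorem, a block with parameter $D'$ can be properly edge-coloured with $D'$ colours of its own. Each of these colours misses only deficient vertices of that block.

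Finally, we count the colours. Lemma 11 preserves the sum of the parameters. Each $J_i$ has parameter $3$ and came from three original matchings. The block $R$ has parameter $D$ and came from $D-1$ original matchings. Every other original matching gave one colour class. We have therefore used $k+1$ colours, which proves $(*)$.

Together with Step 1, this gives a total colouring with $(\Delta-k)+(k+1)=\Delta+1$ colours. ∎
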